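\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Liouville action and Grunsky determinant]
{The universal Liouville action and the Grunsky determinant:
a proof by equipotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Takhtajan and Teo that the
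universal Liouville action on $T_0(1)$ equals
$-12\pi\log\det(I-B_1B_1^*)$, where $B_1$ is the Grunsky operator, and
is a K\"ahler potential of the Weil-Petersson metric. We show that the
two functions have the same derivative along the equipotentials of a
quasi-circle. The action is a difference of two Dirichlet integrals, and
one orthogonality relation gives both its derivative and its convergence
at the quasi-circle. The first and second variations on $T_0(1)$ then
follow from the product rule for determinants.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Takhtajan and Teo \cite{TT-II} studied two functions on the
Weil-Petersson Teichm\"uller space $T_0(1)$. One is the universal
Liouville action, now also known, up to a factor $\pi$, as the Loewner
energy \cite{Wang}. The other is the logarithm of a Fredholm determinant.
Their main theorem says that these functions are proportional and that
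the first is a potential of the Weil-Petersson metric. Here we give a
short proof of this theorem on the whole of $T_0(1)$, together with their
characterizations of $T_0(1)$ by pre-Schwarzian derivatives and by
Grunsky operators. No statement of \cite{TT-II} is assumed.

We first fix the notation. A \emph{welding pair} $(f,g)$ consists of
conformal maps of $\D=\{|z|<1\}$ and $\D^*=\{|z|>1\}\cup\{\infty\}$ onto
the two sides $\Omega$ and $\Omega^*$ of a quasi-circle $\cC$, with
$f(0)=0$ and $g(\infty)=\infty$. Its welding is
$\gamma=g^{-1}\circ f|_{S^1}$. For a Beltrami differential $\mu$ on
$\D^*$, extended to $\D$ by reflection, let $w_\mu$ be the solution of
the Beltrami equation fixing $-1,-i,1$. The point $[\mu]$ of the
universal Teichm\"uller space $T(1)$ corresponds to the pair
$(f^\mu,g_\mu)$ with welding $w_\mu|_{S^1}$ and $(f^\mu)'(0)=1$.

Put $\cA(f)=f''/f'$ and $\cS(f)=\cA(f)'-\frac12\cA(f)^2$. The expansions
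\begin{align*}
\log\frac{f(z)-f(w)}{z-w}&=-\sum_{m,n\ge0}b_{-m,-n}z^mw^n,\\
\log\frac{g(z)-g(w)}{z-w}&=\log g'(\infty)-\sum_{m,n\ge1}b_{mn}z^{-m}w^{-n}
\end{align*}
define the symmetric Grunsky matrices
$B_1=(\sqrt{mn}\,b_{-m,-n})_{m,n\ge1}$ and
$B_4=(\sqrt{mn}\,b_{mn})_{m,n\ge1}$. The two functions are
\begin{align}
\SSS_1&=\iint_{\D}|\cA(f)|^2d^2z+\iint_{\D^*}|\cA(g)|^2d^2z
+4\pi\log\left|\frac{f'(0)}{g'(\infty)}\right|,\label{S1}\\
\SSS_2&=\log\det(I-B_1B_1^*).\label{S2}
\end{align}
A priori $\SSS_1$ may be $+\infty$, and $\SSS_2$ is defined when $B_1$ is
Hilbert-Schmidt. The theorem to be proved has three parts.
\begin{itemize}
\item[(I)] A point of $T(1)$ lies in $T_0(1)$ if and only if $B_1$ is
Hilbert-Schmidt, and if and only if $\SSS_1$ is finite
(Theorem \ref{char}).
\item[(II)] On $T_0(1)$ we have $\SSS_1=-12\pi\SSS_2$
(Theorem \ref{identity}).
\item[(III)] On $T_0(1)$ we have $\pa\SSS_1=2\cS(g)$ and
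$\pa\bar\pa\SSS_1=-2i\omega_{WP}$ (Theorem \ref{potential}).
\end{itemize}

In Section 2 we express the Grunsky operators through the operator of
composition with $\gamma$. This shows that they are Hilbert-Schmidt on
$T_0(1)$ and gives a formula for $\SSS_2$ of a product of two weldings.

In Section 3 we follow the equipotentials $f(e^tS^1)$, $t<0$, which are
analytic curves. If $e^{ix}\mapsto e^{ih(x)}$ is the welding of such a
curve, then the $t$-derivatives of $\SSS_1$ and of $-12\pi\SSS_2$ both
equal
\begin{equation}\label{J}
J(h)=\int_0^{2\pi}\left(\Bigl(\frac{h''}{h'}\Bigr)^2-(h'-1)^2\right)dx.
\end{equation}
The main point is that $\SSS_1$ is a difference of the Dirichlet
integrals of two functions whose increments in $t$ are orthogonal. This
gives the two terms of \eqref{J}. It also turns a bound on $\SSS_1$ into
strong convergence as $t\to0$, so that (I) and (II) follow at once.

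In Section 4 we obtain (III) from the product formula and a computation
at the origin of $T_0(1)$.

For smooth curves the variations of the two functions go back to
Schiffer \cite{Schiffer} and Schiffer and Hawley \cite{SH}. Luo
\cite{Luo} has recently used the variational method for multiply
connected domains with $C^{3,\alpha}$ boundary. The proof in
\cite{TT-II} differentiates both functions in every direction at a
general point of $T_0(1)$. For $\SSS_1$ this requires a singular integral
identity, which is extended from smooth curves by means of the
topological group structure, the equivalence of the Bers and pre-Bers
topologies, and the continuity of the period mapping on $T(1)$. The
finiteness of $\SSS_1$ is proved there separately, from the
Becker-Pommerenke theorem, and the second variation uses further
variational formulas from \cite{TT-I}. The present argument needs none
of these steps. Several of its ingredients are known, and the remarks in
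each section give their sources.

\section{Grunsky operators and the welding}

\subsection{Background}
Let $\rho(z)=4(1-|z|^2)^{-2}$ and
$\|\mu\|_2^2=\iint_{\D^*}|\mu|^2\rho\,d^2z$. Let $A_2(\D)$ and
$A_2(\D^*)$ be the Hilbert spaces of holomorphic functions $\phi$ with
$\iint|\phi|^2\rho^{-1}d^2z<\infty$, and let
$H^{-1,1}=\{\rho^{-1}\bar\phi:\phi\in A_2(\D^*)\}$. Besides textbook
function theory and operator theory, we use three standard results.

\smallskip\noindent
\textbf{A.} \emph{The manifold $T_0(1)$} \cite{Cui,TT-I}. A point of
$T(1)$ lies in $T_0(1)$ if and only if it has a representative with
$\|\mu\|_2<\infty$, and if and only if $\cS(f^\mu)\in A_2(\D)$. On
$H^{-1,1}$ one has $\|\mu\|_\infty\le C\|\mu\|_2$. Define $\mu*\nu$ by
$w_{\mu*\nu}=w_\mu\circ w_\nu$. The Bers chart at $[\nu]\in T_0(1)$ is
the map $\mu\mapsto[\mu*\nu]$ on a small ball of $H^{-1,1}$, and the
Weil-Petersson norm at its center is $\|\cdot\|_2$.

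\smallskip\noindent
\textbf{B.} \emph{Composition operators} \cite{NS}. Identify
$\mathcal H=H^{1/2}(S^1)/\C$ with $\ell^2\oplus\ell^2$ by the orthonormal
basis $\{z^n/\sqrt n\}_{n\ge1}\cup\{z^{-n}/\sqrt n\}_{n\ge1}$. For
quasi-symmetric $\gamma$, the operator $C_\gamma p=p\circ\gamma$ is
bounded on $\mathcal H$ and symplectic. In block form,
\begin{equation}\label{blocks}
C_\gamma=\begin{pmatrix}\fA&\fB\\ \bar\fB&\bar\fA\end{pmatrix},\qquad
C_{\gamma^{-1}}=C_\gamma^{-1}=
\begin{pmatrix}\fA^*&-\fB^t\\-\fB^*&\fA^t\end{pmatrix}.
\end{equation}
Here $\fA_{mn}$ and $\fB_{mn}$ are $\sqrt{m/n}$ times the $m$-th Fourier
coefficients of $\gamma(z)^n$ and $\gamma(z)^{-n}$.

\smallskip\noindent
\textbf{C.} \emph{Dependence on parameters} \cite{AB}. Let $F^\mu$ be the
quasi-conformal homeomorphism of $\C$ fixing $0$ and $1$, with Beltrami
differential $\mu$ on $\D^*$ and $0$ on $\D$. Then $F^\mu(z)$ is
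holomorphic in $\mu$, and
\begin{equation}\label{AB}
\frac{d}{d\vep}\Big|_{\vep=0}F^{\vep\mu}(z)=-\frac1\pi\iint_{\D^*}
\Bigl(\frac1{\zeta-z}-\frac z{\zeta-1}+\frac{z-1}\zeta\Bigr)
\mu(\zeta)\,d^2\zeta.
\end{equation}

\subsection{The Fredholm determinant}
By \eqref{blocks},
$$\fA\fA^*=I+\fB\fB^*,\qquad \fA^*\fA=I+\fB^t\bar\fB.$$
So $\fA$ is invertible and $\|\fA^{-1}\|\le1$. Let $\{e_n\}$ be the
standard basis of $\ell^2$.

\begin{lemma}\label{grunsky}
For every welding pair, $B_1=\fB\bar\fA^{-1}$,
$B_4=-\bar\fA^{-1}\bar\fB$, and
\begin{equation}\label{AA}
I-B_1B_1^*=(\fA\fA^*)^{-1},\qquad I-B_4^*B_4=(\fA^*\fA)^{-1}.
\end{equation}
In particular $\|B_1\|<1$. If one of $B_1,B_4,\fB$ is Hilbert-Schmidt,
then all three are, and
$\SSS_2=-\log\det(\fA\fA^*)=\log\det(I-B_4B_4^*)$.
\end{lemma}

\begin{proof}
The Faber polynomials $P_n(\zeta)$ and $Q_n(\zeta)$ are polynomials in
$\zeta$ and in $1/\zeta$ respectively, and they satisfy \cite{Pom}
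$$P_n\circ g=z^n+n\sum_{m\ge1}b_{mn}z^{-m},\qquad
Q_n\circ f=z^{-n}+n\sum_{m\ge0}b_{-m,-n}z^m.$$
The functions $P_n\circ f$ and $Q_n\circ g$ are holomorphic on $\D$ and
on $\D^*$. All four functions are continuous up to $S^1$ and have finite
Dirichlet integral near $S^1$, so their boundary values lie in
$\mathcal H$. Since $f=g\circ\gamma$ on $S^1$, there are
$x_n,y_n\in\ell^2$ with
$$C_\gamma\binom{0}{y_n}=\binom{B_1e_n}{e_n},\qquad
C_\gamma\binom{e_n}{B_4e_n}=\binom{x_n}{0}.$$
The first equation gives $B_1=\fB\bar\fA^{-1}$, and the second gives
$\bar\fB+\bar\fA B_4=0$. By symmetry, $B_1=(\fA^*)^{-1}\fB^t$ and
$B_4=-\fB^*(\fA^*)^{-1}$. Hence
$$B_1B_1^*=(\fA^*)^{-1}(\fA^*\fA-I)\fA^{-1},\qquad
B_4^*B_4=\fA^{-1}(\fA\fA^*-I)(\fA^*)^{-1},$$
which is \eqref{AA}. The remaining assertions follow because $\fA$ is
bounded and invertible.
\end{proof}

\begin{lemma}\label{HS}
For $\gamma=w_\mu|_{S^1}$,
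$$\|B_1\|_{\HS}^2\le\|\fB\|_{\HS}^2\le
\frac1{4\pi}\iint_{\D^*}\frac{|\mu|^2}{1-|\mu|^2}\,\rho\,d^2z.$$
In particular, $B_1$ is Hilbert-Schmidt on $T_0(1)$.
\end{lemma}

\begin{proof}
The first inequality holds since $\|\fA^{-1}\|\le1$. For the second, let
$F_n=(w_\mu^{-1})^n/\sqrt n$ on $\D$. By \eqref{blocks}, the negative
part of $F_n|_{S^1}$ is $-\fB^*e_n$. By Stokes' theorem,
$\iint_\D z^{m-1}\bar\pa F_n\,d^2z$ is $\pi$ times the Fourier coefficient
of $F_n|_{S^1}$ of index $-m$. Bessel's inequality for the orthonormal
system $\sqrt{m/\pi}\,\bar z^{m-1}$ and a change of variables give
$$\pi\|\fB^*e_n\|^2\le\iint_\D|\bar\pa F_n|^2d^2z
=\iint_\D n|z|^{2n-2}\frac{|\mu|^2}{1-|\mu|^2}\,d^2z.$$
Now sum over $n$, using $\sum n|z|^{2n-2}=\rho/4$, and reflect in $S^1$.
\end{proof}

\begin{lemma}\label{product}
For $[\mu],[\nu]\in T_0(1)$,
$$\SSS_2([\mu*\nu])=\SSS_2([\mu])+\SSS_2([\nu])
-2\log\bigl|\det\bigl(I-B_4(\nu)B_1(\mu)\bigr)\bigr|.$$
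\end{lemma}

\begin{proof}
The lower right block of $C_{w_\mu\circ w_\nu}=C_{w_\nu}C_{w_\mu}$ is
$$\bar\fA_{\mu*\nu}=\bar\fA_\nu\bar\fA_\mu+\bar\fB_\nu\fB_\mu
=\bar\fA_\nu\bigl(I-B_4(\nu)B_1(\mu)\bigr)\bar\fA_\mu,$$
and $B_4(\nu)B_1(\mu)$ is of trace class. Consider the invertible
operators $X$ for which $XX^*-I$ is of trace class. On them the function
$\det(XX^*)=\det(X^*X)$ is multiplicative, because $XYY^*X^*$ is similar
to $X^*XYY^*$. Apply this to the three factors above and use Lemma
\ref{grunsky}.
\end{proof}

\begin{remark}
Lemma \ref{grunsky} and its proof are those of
\cite[Proposition 6.1]{TT-II}. Estimates of the kind in Lemma \ref{HS}
are due to Hu and Shen \cite{HuShen}. The determinant in Lemma
\ref{product} is the cocycle of the restricted symplectic group
\cite{Segal}, studied for weldings in \cite{AST}.
\end{remark}

\section{Variations along equipotentials}

Fix a welding pair $(f,g)$. For $t\le0$ let
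$$f_t(z)=f(e^tz),\qquad\Omega_t=f_t(\D),\qquad\cC_t=\pa\Omega_t.$$
Let $\Omega_t^*$ be the exterior of $\cC_t$, and let
$g_t:\D^*\to\Omega_t^*$ be the conformal map with $g_t(\infty)=\infty$
and $g_t'(\infty)/g'(\infty)>0$. Write $\SSS_1(t)$, $\SSS_2(t)$ and
$B_1(t)$ for the quantities attached to the pair $(f_t,g_t)$. For $t<0$
the curve $\cC_t$ is analytic. Hence $\gamma_t=g_t^{-1}\circ f_t$ is
conformal near $S^1$, and $\gamma_t(e^{ix})=e^{ih_t(x)}$ with $h_t$
smooth and $h_t'>0$.

\subsection{The derivative of $\SSS_2$}
By the definition of the Grunsky coefficients,
\begin{equation}\label{scale}
B_1(t)_{mn}=e^{(m+n)t}(B_1)_{mn}.
\end{equation}
Since $|(B_1)_{mn}|\le1$, this is a smooth path of Hilbert-Schmidt
operators for $t<0$, and it tends to $0$ as $t\to-\infty$.

\begin{proposition}\label{varS2}
For $t<0$ we have $\SSS_2'(t)=-\frac1{12\pi}J(h_t)$.
\end{proposition}

\begin{proof}
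Put $Z=B_1(t)$ and $h=h_t$, and let $\fA,\fB$ be the blocks of
$C_{\gamma_t}$. The matrices $Z$ and $Y=Z^*(I-ZZ^*)^{-1}$ are symmetric,
and $ZY=\fB\fB^*$ by \eqref{AA}. Therefore \eqref{scale} gives
\begin{equation}\label{trace}
\SSS_2'(t)=-2\re\sum_{m,n}(m+n)Z_{mn}Y_{nm}
=-4\sum_{m\ge1}m(\fB\fB^*)_{mm}.
\end{equation}
To evaluate the sum, consider the smooth symmetric function on the torus
$$L(x,y)=-\log\left|\frac{e^{ih(x)}-e^{ih(y)}}{e^{ix}-e^{iy}}\right|^2
=\sum_{n\ne0}\frac{e^{in(h(x)-h(y))}-e^{in(x-y)}}{|n|},$$
where the series converges in $L^2$. For $m\ge1$, the Fourier coefficient
of $L$ at $e^{\pm im(x-y)}$ is
$$\frac1m(\fA\fA^*+\fB\fB^*-I)_{mm}=\frac2m(\fB\fB^*)_{mm}.$$
Only these Fourier modes contribute to the mean over the diagonal, so
\begin{equation}\label{diag}
4\sum_{m\ge1}m(\fB\fB^*)_{mm}
=\frac1{2\pi}\int_0^{2\pi}(\pa_x\pa_yL)(x,x)\,dx.
\end{equation}
By Taylor's formula,
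$$L(x+\delta,x-\delta)=-2\log h'(x)
-\frac{\delta^2}{3}\Bigl(\frac{h'''}{h'}-h'^2+1\Bigr)(x)+O(\delta^4),$$
and hence
$$(\pa_x\pa_yL)(x,x)=-\frac12(\log h')''
+\frac16\Bigl(\frac{h'''}{h'}-h'^2+1\Bigr).$$
Over a period, $\int h'''/h'=\int(h''/h')^2$ and
$\int(h'^2-1)=\int(h'-1)^2$. Thus \eqref{diag} equals $J(h)/12\pi$.
\end{proof}

\begin{remark}
The scaling \eqref{scale} is standard; see, e.g., \cite{Johansson}. The
relation between the Fourier coefficients of $L$ and
$C_\gamma C_\gamma^*$ is due to Fan, Viklund and Wang \cite{FVW}.
Evaluating \eqref{diag} is the point-splitting computation of the vacuum
energy familiar from conformal field theory.
\end{remark}

\subsection{The derivative of $\SSS_1$}
Let $E(p)=\iint_\C|\nabla p|^2d^2z$. For $t\le0$ define functions $u_t$
and $v_t$, harmonic on $\Omega_t$ and on $\Omega_t^*$ (including
$\infty$), by
$$u_t\circ F=\log\left|\frac{F(z)}z\right|,\qquad
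v_t\circ F=\arg\frac{zF'(z)}{F(z)},\qquad F=f_t\text{ or }g_t,$$
with $v_t(0)=0$. Differentiation gives
$2\pa\bigl((u_t+iv_t)\circ F\bigr)=\cA(F)$. Since $\cC_t$ has zero area,
it follows that
\begin{equation}\label{L2}
\SSS_1(t)=4\iint_\C|\pa(u_t+iv_t)|^2d^2z
+4\pi\log\left|\frac{f_t'(0)}{g_t'(\infty)}\right|,\qquad t\le0.
\end{equation}

For $t<0$ both functions are smooth up to $\cC_t$ from each side. At
$\zeta\in\cC_t$ the two boundary values of $u_t$ equal $\log|\zeta|$. The
two boundary values of $v_t$ equal, modulo $2\pi$, the angle from $\zeta$
to the outer normal. We choose the branch of $v_t$ on $\Omega_t^*$ so
that they agree. Then $u_t$ and $v_t$ are Lipschitz on the sphere.

\begin{lemma}\label{difference}
For $t<0$,
$$E(u_t)=2\pi\log\left|\frac{g_t'(\infty)}{f_t'(0)}\right|,
\qquad \SSS_1(t)=E(v_t)-E(u_t).$$
\end{lemma}

\begin{proof}
By Green's formula, $E(u_t)$ is the integral over $\cC_t$ of $u_t$
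against the jump of its normal derivative. This jump is
$$\pa_n\bigl(\log|g_t^{-1}|-\log|f_t^{-1}|\bigr)\,ds
=2\pi(\omega_\infty-\omega_0),$$
where $n$ is the outer normal and $\omega_\infty,\omega_0$ are the
harmonic measures of $\cC_t$ seen from $\infty$ and $0$. Hence
$E(u_t)=2\pi(u_t(\infty)-u_t(0))$, which is the first formula. Next,
$$4|\pa(u_t+iv_t)|^2d^2z
=\bigl(|\nabla u_t|^2+|\nabla v_t|^2\bigr)d^2z+2\,du_t\wedge dv_t,$$
and the last term integrates to zero over the sphere. So \eqref{L2} reads
$\SSS_1(t)=E(u_t)+E(v_t)-2E(u_t)$.
\end{proof}

For a real harmonic function $p$ on $\Omega$ and $t<0$, let $p_t$ be the
continuous function on the sphere that equals $p$ on $\Omega_t$ and is
harmonic on $\Omega_t^*$. The two functions above are of this form:
\begin{equation}\label{form}
p_t=u_t-t\quad\text{for }p=u_0|_\Omega,\qquad
p_t=v_t\quad\text{for }p=v_0|_\Omega.
\end{equation}

\begin{lemma}\label{hadamard}
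Let $p$ be a real harmonic function on $\Omega$.
\begin{itemize}
\item[(i)] For $t<s<0$ we have $E(p_s)-E(p_t)=E(p_s-p_t)$.
\item[(ii)] At every $t<0$ the function $E(p_t)$ has the right derivative
$\int_0^{2\pi}(\pa_\tau\phi)(0,x)^2dx$, where
$$\phi(\tau,x)=(p-p_t)\bigl(f_t(e^{\tau+ix})\bigr),\qquad 0\le\tau<-t.$$
\item[(iii)] $E(p_t)\to0$ as $t\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $p_s-p_t$ vanishes on $\overline{\Omega_t}$, and $p_t$
is harmonic outside this set. By Green's formula their gradients are
orthogonal.

(ii) Let $s=t+\vep$. We compute $E(p_s-p_t)$ in the conformal coordinate
$\tau+ix$. The function $\phi$ is smooth and $\phi(0,x)=0$. So the ring
$\Omega_s\setminus\Omega_t$ contributes
$$\int_0^\vep\!\int_0^{2\pi}|\nabla\phi|^2dx\,d\tau
=\vep\int_0^{2\pi}(\pa_\tau\phi)(0,x)^2dx+O(\vep^2).$$
On $\Omega_s^*$ the function $p_s-p_t$ is harmonic, and its boundary
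values $\phi(\vep,\cdot)$ are $O(\vep)$ in the $C^1$ norm. Fix a smooth
function $\chi(\tau)$ equal to $1$ near $0$ and to $0$ near $-t$. By the
Dirichlet principle, the contribution of $\Omega_s^*$ is at most the
Dirichlet integral of $\chi(\tau)\phi(\vep,x)$, extended by zero outside
$\Omega$. This is $O(\vep^2)$.

(iii) We may assume $p(0)=0$. Then $p\circ f_t$ is $O(e^t)$ in the $C^1$
norm on $|z|\le2$. Multiply it by a fixed cut-off function equal to $1$
on $\D$ and supported in $|z|<2$, and transplant it by $f_t$. The
Dirichlet principle gives $E(p_t)=O(e^{2t})$.
\end{proof}

\begin{proposition}\label{varS1}
At every $t<0$ the function $\SSS_1(t)$ has the right derivative
$J(h_t)$. Moreover, $\SSS_1(t)\to0$ as $t\to-\infty$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{hadamard} to the two functions in \eqref{form}. Since
$f_t=g_t\circ\gamma_t$, the corresponding functions $\phi$ are
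$$\log\left|\frac{\gamma_t(z)}z\right|\qquad\text{and}\qquad
\arg\frac{z\gamma_t'(z)}{\gamma_t(z)},\qquad z=e^{\tau+ix}.$$
On $S^1$ we have $\gamma_t(z)/z=e^{i(h_t-x)}$ and
$z\gamma_t'/\gamma_t=h_t'$. By the Cauchy-Riemann equations, the
$\tau$-derivatives of the two functions at $\tau=0$ are $h_t'-1$ and
$-h_t''/h_t'$. Both assertions now follow from Lemma \ref{difference}.
\end{proof}

\begin{proposition}\label{limit}
Let $t\le0$. If $t=0$, assume that $\SSS_1(s)$ is bounded above for
$s<0$. Then $\SSS_1(t)$ is finite and $\SSS_1(s)\to\SSS_1(t)$ as
$s\uparrow t$.
\end{proposition}

\begin{proof}
As $s\uparrow t$, the domains $\Omega_s^*$ decrease to
$\overline{\Omega_t^*}$, whose interior is $\Omega_t^*$. By
Carath\'eodory's kernel theorem \cite{Pom}, $g_s'(\infty)\to g_t'(\infty)$
and $g_s^{-1}\to g_t^{-1}$ locally uniformly on $\Omega_t^*$. Together
with \eqref{form}, this shows that $\nabla u_s\to\nabla u_t$ and
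$\nabla v_s\to\nabla v_t$ at every point off $\cC_t$, hence almost
everywhere.

By Lemma \ref{hadamard}(i), $E(u_s)$ and $E(v_s)$ are non-decreasing in
$s$. They are bounded as $s\uparrow t$. For $t<0$ this follows from
monotonicity, and for $t=0$ from Lemma \ref{difference} and the
assumption. So they converge, and Lemma \ref{hadamard}(i) shows that
$\nabla u_s$ and $\nabla v_s$ are Cauchy in $L^2(\C)$. They therefore
converge in $L^2(\C)$ to $\nabla u_t$ and $\nabla v_t$, and we can pass
to the limit in \eqref{L2}.
\end{proof}

\begin{remark}
Up to sign, $v_t$ is the winding function of Viklund and Wang \cite{VW2}.
They related its Dirichlet integral to the Loewner energy, and they used
orthogonal decompositions along Loewner chains. Lemma \ref{hadamard} is
an elementary form of Hadamard's variational formula, in the same spirit.
The formula for $E(u_t)$ is the classical logarithmic area identity.

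Up to normalization, $J$ is the Schwarzian action. Vargas Pallete, Wang
and Wolfram \cite{VPWW} identified it as the derivative of the Loewner
energy along equipotentials, using the variational formula that comes
from \cite{TT-II}. A proof by the Brownian loop measure is given in
\cite{LVWW}. The convergence of the energy of equipotentials is also
known; see \cite{VW1}. The proofs above do not use these results.
\end{remark}

\subsection{Equality of the two functions}

\begin{theorem}\label{identity}
If $B_1$ is Hilbert-Schmidt, and in particular at every point of
$T_0(1)$, then $\SSS_1$ is finite and
$$\SSS_1=-12\pi\,\SSS_2.$$
\end{theorem}

\begin{proof}
By Propositions \ref{varS2}, \ref{varS1} and \ref{limit}, the function
$\SSS_1(t)+12\pi\SSS_2(t)$ is continuous on $(-\infty,0)$ and has right
derivative zero everywhere. So it is constant. It tends to $0$ as
$t\to-\infty$, and therefore
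$$\SSS_1(t)=-12\pi\,\SSS_2(t),\qquad t<0.$$
By \eqref{scale}, $B_1(t)\to B_1$ in the Hilbert-Schmidt norm as
$t\uparrow0$. Since $\|B_1\|<1$, the right-hand side tends to the finite
limit $-12\pi\SSS_2$. Hence $\SSS_1(t)$ is bounded, and by Proposition
\ref{limit} it tends to $\SSS_1$.
\end{proof}

\begin{theorem}\label{char}
Let $(f,g)$ be the welding pair of $[\mu]\in T(1)$. The following six
conditions are equivalent:
\begin{center}
\begin{tabular}{ll}
{\rm(i)} $[\mu]\in T_0(1)$;&
{\rm(ii)} $B_1$, or equivalently $B_4$, is Hilbert-Schmidt;\\
{\rm(iii)} $\cA(f)\in L^2(\D)$;&{\rm(iv)} $\cA(g)\in L^2(\D^*)$;\\
{\rm(v)} $\cS(f)\in A_2(\D)$;&{\rm(vi)} $\cS(g)\in A_2(\D^*)$.
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Lemma \ref{HS} gives (i)$\Rightarrow$(ii), and Theorem \ref{identity}
shows that (ii) implies (iii) and (iv).

Let $\psi$ be $\cA(f)$ or $\cA(g)$; in the second case
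$\psi=O(z^{-3})$ at $\infty$. Expansion in powers of $z$ gives
$$\sup\rho^{-1}|\psi|^2\le C\|\psi\|_{L^2}^2,\qquad
\iint|\psi'|^2\rho^{-1}d^2z\le C\|\psi\|_{L^2}^2.$$
So $\psi\in L^2$ implies $\psi'-\frac12\psi^2\in A_2$. This proves
(iii)$\Rightarrow$(v) and (iv)$\Rightarrow$(vi). The implication
(v)$\Rightarrow$(i) is part of \textbf{A}.

Finally, let $j(z)=1/\bar z$. The pair
$(j\circ g\circ j,\,j\circ f\circ j)$ has welding $\gamma^{-1}$, and (vi)
is condition (v) for this pair. By \textbf{A}, Lemma \ref{HS} and
\eqref{blocks}, it implies that $\fB^t$ is Hilbert-Schmidt. This gives
(vi)$\Rightarrow$(ii).
\end{proof}

\section{The K\"ahler potential}

For $\mu\in H^{-1,1}$ put
$$c_k=\iint_{\D^*}\mu(z)z^{-k-2}d^2z\quad(k\ge2),\qquad
(H\mu)_{mn}=\frac{\sqrt{mn}}\pi\,c_{m+n}\quad(m,n\ge1).$$

\begin{lemma}\label{origin}
On a small ball of $H^{-1,1}$, the map $\mu\mapsto B_1(\mu)$ is
holomorphic with values in the Hilbert-Schmidt operators. Its
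differential at $0$ is $H$, and
\begin{equation}\label{isometry}
\|H\mu\|_{\HS}^2=\frac1{12\pi}\|\mu\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
On $\D$ the maps $f^\mu$ and $F^\mu$ differ by post-composition with a
M\"obius transformation, which does not change $B_1$. So by \textbf{C}
the entries of $B_1(\mu)$ are holomorphic in $\mu$. By Lemma \ref{HS},
$\|B_1(\mu)\|_{\HS}$ is bounded on a small ball. A bounded map into a
Hilbert space with holomorphic coordinates is holomorphic
\cite[\S8]{Mujica}.

Let $\dot F$ be the function \eqref{AB}. For $k\ge2$ its Taylor
coefficient at $z^{k+1}$ is $-c_k/\pi$. The variation of
$\log\frac{F(z)-F(w)}{z-w}$ at the identity is
$\frac{\dot F(z)-\dot F(w)}{z-w}$. Hence the variation of $b_{-m,-n}$ is
$c_{m+n}/\pi$, and the differential is $H$.

The functions $z^{-k-2}$, $k\ge2$, form an orthogonal basis of
$A_2(\D^*)$ with squared norms $\pi/(2(k^3-k))$. By Parseval's identity,
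$$\|\mu\|_2^2=\frac2\pi\sum_{k\ge2}(k^3-k)|c_k|^2.$$
Since $\sum_{m+n=k}mn=(k^3-k)/6$, this gives \eqref{isometry}.
\end{proof}

\begin{theorem}\label{potential}
The function $\SSS_1$ is real-analytic on $T_0(1)$. In the Bers chart at
any $[\nu]\in T_0(1)$, its derivatives at the center in the directions
$\mu,\kappa\in H^{-1,1}$ are
$$\frac{\pa\SSS_1}{\pa\vep_\mu}=2\iint_{\D^*}\cS(g_\nu)\,\mu\,d^2z,
\qquad
\frac{\pa^2\SSS_1}{\pa\vep_\mu\pa\bar\vep_\kappa}
=\iint_{\D^*}\mu\,\bar\kappa\,\rho\,d^2z.$$
Thus $\pa\bar\pa\SSS_1=-2i\omega_{WP}$, where $\omega_{WP}$ is the
K\"ahler form of the Weil-Petersson metric.
\end{theorem}

\begin{proof}
By Theorem \ref{identity} and Lemma \ref{product}, for small
$\mu\in H^{-1,1}$ we have
\begin{equation}\label{chart}
\SSS_1([\mu*\nu])=\SSS_1([\nu])+\SSS_1([\mu])+2\re\Phi(\mu),
\end{equation}
where
$$\Phi(\mu)=12\pi\log\det\bigl(I-B_4(\nu)B_1(\mu)\bigr).$$
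By Lemma \ref{origin}, $\Phi$ is holomorphic near $0$. By the same lemma,
$$\SSS_1([\mu])=12\pi\sum_{k\ge1}\frac1k
\Tr\bigl(B_1(\mu)B_1(\mu)^*\bigr)^k=\|\mu\|_2^2+O(\|\mu\|_2^3)$$
is real-analytic near $0$. The term $2\re\Phi$ in \eqref{chart} is
pluriharmonic, so the formula for the second derivative follows.

The first derivative is $d\Phi(0)\mu=-12\pi\Tr(B_4(\nu)H\mu)$. Applying
$\pa_z\pa_w$ to the definition of $b_{mn}$ and setting $w=z$, we get
$$\cS(g_\nu)=\sum_{k\ge2}s_kz^{-k-2},\qquad
s_k=-6\sum_{m+n=k}mn\,b_{mn}.$$
By Theorem \ref{char}, this series converges in $A_2(\D^*)$. Therefore
$$-12\pi\Tr(B_4(\nu)H\mu)=-12\sum_{m,n\ge1}mn\,b_{mn}c_{m+n}
=2\sum_{k\ge2}s_kc_k=2\iint_{\D^*}\cS(g_\nu)\,\mu\,d^2z.\qedhere$$
\end{proof}

\begin{remark}
Kirillov and Yuriev \cite{KY} and Nag \cite{Nag} showed that, on smooth
diffeomorphisms, the period mapping pulls back the invariant metric of
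the Siegel disk to a multiple of the Weil-Petersson metric. Formulas
\eqref{isometry} and \eqref{chart} carry out their argument on $T_0(1)$.
\end{remark}

\end{document}
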